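\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mtheorem}{Main Theorem}

\newcommand{\R}{{\mathbb R}}
\newcommand{\n}{\nabla}
\newcommand{\SO}{{\mathrm{SO}}}
\newcommand{\Ric}{{\mathrm{Ric}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\title[Rigidity of compact 3D generalized Ricci solitons]{Rigidity of compact three-dimensional steady generalized Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Streets conjectured that his one-parameter family exhausts the steady generalized Ricci solitons on $S^3$. We prove this for all solitons with a Killing field or with reduced Bismut holonomy, and we show that the family is open and closed among all solitons. Under any fixed upper bound on the normalized torsion, the conjecture follows on all but finitely many closed three-manifolds. The general case remains open. For top-degree torsion in every dimension $n\geq4$ rigidity fails: we construct non-round compact solitons, as predicted numerically by Cochran and Womack.
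\end{abstract}

\maketitle

\section{Introduction}
Consider a connected oriented Riemannian manifold $(M,g)$, a closed $3$-form $H$ and a smooth function $f$. The triple $(g,H,f)$ is a {\em steady generalized Ricci soliton} (here simply a {\em soliton}) if
\begin{equation}\label{GRS}
\Ric+\n^2f=\tfrac14\mathcal H,\qquad \delta H+\imath_{\n f}H=0,
\end{equation}
where $\mathcal H(X,Y)=\sum_{i,j}H(X,e_i,e_j)H(Y,e_i,e_j)$ in an orthonormal frame. A soliton carries the two {\em Bismut connections} $\n^\pm=\n\pm\frac12g^{-1}H$, and it obeys the conservation law
\begin{equation}\label{CL0}
\Delta f-|\n f|^2+\tfrac16|H|^2=\lambda
\end{equation}
for a constant $\lambda$ \cite[Prop.~4.33]{GFS}. Solitons move only by diffeomorphisms under the generalized Ricci flow. On a compact manifold they are the critical points of its Perelman-type functional, and therefore the candidates for its limits \cite{GFS,OSW}.

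\smallskip

A compact soliton with $H=0$ is Ricci-flat. With torsion there are non-Einstein examples already on $S^3$, where Streets \cite{Str1} found a torus-invariant family. In Hopf coordinates $(\sin t\,e^{i\theta_1},\cos t\,e^{i\theta_2})$, with $\rho=\cos^2t+a^2\sin^2t$ and $a\geq1$, it reads
\begin{equation}\label{ga}
g_a=dt^2+\frac{\sin^2t\,d\theta_1^2+a^2\cos^2t\,d\theta_2^2}{\rho},\qquad e^{f_a}=\frac a\rho,\qquad H_a=2e^{f_a}\vol .
\end{equation}
The value $a=1$ gives the round sphere. In physics these backgrounds are marginal deformations of the $\mathrm{SU}(2)$ Wess--Zumino--Witten model \cite{GK,HS}. We call a soliton {\em standard} if its universal cover is homothetic to one of \eqref{ga}.

Streets recently proved that a compact soliton with $H\neq0$ is covered by $S^3$ in dimension three, and by $S^3\times S^1$ in dimension four. He stated the conjecture that his family and its products with a circle are the only examples \cite[Sect.~2]{Str2}.

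The evidence known to us rests on extra structure. Streets and Ustinovskiy \cite{StUs} treat generalized K\"ahler solitons on complex surfaces. Lee \cite{L1,L2} treats solitons with constant potential and studies the infinitesimal deformations of the round sphere. Podest\`a and Raffero \cite{PR} constructed complete $\SO(3)$-invariant solitons on $\R^3$. Building on their work, Cochran and Womack \cite{CW} classified the complete $\SO(3)$-invariant ones, and found that the compact ones are round. Other symmetric reductions are studied in \cite{PC,W}.

\smallskip

A complete three-dimensional soliton with $H\neq0$ is compact exactly when $\lambda>0$ (Proposition \ref{Myers}). In this case we set
\[
\Theta\coloneqq\frac{\max|H|^2}{6\lambda}.
\]
This number is scale invariant and at least $1$, and it equals $a^2$ for \eqref{ga}.

\begin{mtheorem}
Let $(M,g,H,f)$ be a compact three-dimensional soliton with $H\neq0$. It is standard as soon as one of the following holds:
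\begin{enumerate}[i)]
\item its universal cover has a non-zero Killing field;
\item the restricted holonomy group of $\n^+$ or of $\n^-$ is not $\SO(3)$;
\item it lies in the connected component of a standard soliton, in the space of solitons on $M$ with $H\neq0$ and the $C^\infty$ topology;
\item $\Theta<1+\epsilon_0$, where $\epsilon_0>0$ is a universal constant;
\item $\Theta\leq\Theta_0$ and the universal cover has more than $N(\Theta_0)$ isometries, where $\Theta_0$ is arbitrary and $N(\Theta_0)$ depends only on it.
\end{enumerate}
\end{mtheorem}

Case v) applies whenever $|\pi_1(M)|>N(\Theta_0)$. So only finitely many closed three-manifolds can carry a non-standard soliton with $H\neq0$ and $\Theta\leq\Theta_0$. We do not prove the full conjecture: a soliton with finite isometry group and both holonomy groups equal to $\SO(3)$, away from the family \eqref{ga}, is not excluded.

\smallskip

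The starting point is the idea on which \cite{PR} is built. The torsion is a multiple of $e^f\vol$, so \eqref{CL0} becomes a scalar equation for $f$, and the size of $\lambda$ controls the torsion. In Section \ref{SecCL} we set this up without any symmetry. In Section \ref{SecEq} we show that the conservation law makes the rescaled Bismut curvature a Codazzi tensor. Section \ref{SecKill} then proves i) and ii), by writing each Killing field as a sum of a $\n^+$-parallel and a $\n^-$-parallel field. This mirrors the splitting of conserved currents into chiral halves in conformal field theory \cite{A}. A parallel field leads back to the kind of geometry studied in \cite{Str1,StUs}, so the splitting is the main new step in that section.

The remaining cases follow from the next two results, proved in Sections \ref{SecLoc} and \ref{SecComp}.

\begin{proposition}\label{IntroLoc}
If a sequence of solitons on $S^3$ converges smoothly to one of \eqref{ga}, then all but finitely many of its terms are standard.
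\end{proposition}

\begin{proposition}\label{IntroComp}
Every sequence of compact simply connected three-dimensional solitons with $\lambda=4$ and $\Theta\leq\Theta_0$ has a subsequence which converges smoothly, up to diffeomorphisms.
\end{proposition}

Cochran and Womack also consider the flow coupled to an $n$-form on an $n$-manifold. Its steady gradient solitons with non-zero torsion are the solutions of
\begin{equation}\label{top}
\Ric+\n^2f=(n-1)e^{2f}g .
\end{equation}
They report numerical evidence that, in contrast with $n=3$, non-round compact rotationally symmetric solutions exist for $n\geq4$ \cite[Sect.~3]{CW}. We settle this in Section \ref{SecHigh}. In particular, symmetry stops being a source of rigidity above dimension three.

\begin{theorem}\label{IntroHigh}
For every $n\geq4$, the sphere $S^n$ carries at least $\lfloor n/2\rfloor-1$ pairwise non-homothetic $\mathrm O(n)\times\mathbb Z_2$-invariant solutions $(g,f)$ of \eqref{top} with non-constant $f$.
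\end{theorem}

\noindent{\bf Notation.} We write $\dv_fX=\dv X-Xf$ and $\Delta_f=\dv_f\n$. Symmetric tensors are identified with endomorphisms, and functions with multiples of the identity. Integrals refer to the Riemannian measure.

\section{A conservation law}\label{SecCL}
In dimension three write $H=2h\vol$. Then $\mathcal H=8h^2g$ and $|H|^2=24h^2$, and the second equation in \eqref{GRS} reads $dh=h\,df$. Thus $h$ is a constant multiple of $e^f$, and \eqref{GRS} is the case $n=3$ of
\begin{equation}\label{S}
\Ric+\n^2f=m\omega e^{2f}g,\qquad m\coloneqq n-1,
\end{equation}
with a constant $\omega\geq0$. If $\omega>0$, adding a constant to $f$ makes $\omega=1$.

By the contracted Bianchi identity, $R+|\n f|^2-(2m+1)m\omega e^{2f}$ is constant. Subtracting this from the trace of \eqref{S} gives
\begin{equation}\label{CL}
\Delta_ff+m^2\omega e^{2f}=\lambda,
\end{equation}
which is \eqref{CL0} for $n=3$. If $M$ is compact and $\omega>0$, integration against $e^{-f}$ shows that $0<\lambda\leq m^2\omega\max e^{2f}$, with equality only for constant $f$. Conversely, we have the following.

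\begin{proposition}\label{Myers}
A complete solution of \eqref{S} with $\lambda>0$ is compact, and
\[
\operatorname{diam}(M,g)^2\leq\frac{4\pi^2(m^2+m+1)}{3\lambda}.
\]
\end{proposition}

For $n=3$ and under rotational symmetry, the same bound was found in \cite{CW}. Our proof uses conformal geodesics as in \cite{SY}.

\begin{proof}
Let $\varphi=-f/m$, and take a geodesic sphere of radius $r$ which is not empty. Minimize $\int e^\varphi ds$ among curves from its center to it. Let the minimizer have $g$-length $\ell\geq r$ and unit tangent $T$, so that $\n_TT=\n^\perp\varphi$. Summing the second variation over a parallel frame of the normal bundle, we get
\[
\int_0^\ell e^\varphi\left(m\psi'^2-Q\psi^2\right)\geq0,\qquad Q=\Ric(T,T)-\Delta\varphi+\n^2\varphi(T,T)+|\n^\perp\varphi|^2,
\]
for every $\psi$ vanishing at the endpoints. Since $\n^2f(T,T)=f''+\frac1m|\n^\perp f|^2$, equations \eqref{S} and \eqref{CL} give
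\[
mQ=\lambda+f'^2-(m+1)f''.
\]
The torsion has cancelled. Putting $\psi=e^{-\varphi/2}\eta$ and integrating by parts,
\[
\lambda\int\eta^2\leq\int\left(m^2\eta'^2-(m+2)f'\eta\eta'-\tfrac34f'^2\eta^2\right)\leq\left(m^2+\tfrac13(m+2)^2\right)\int\eta'^2 .
\]
The choice $\eta=\sin(\pi s/\ell)$ gives the bound.
\end{proof}

In Sections \ref{SecEq}--\ref{SecComp} we take $n=3$, $M$ compact and $H\neq0$. Proposition \ref{Myers} applies to the universal cover, so we may assume that $M$ is simply connected. After scaling and choosing the orientation, the equations are
\begin{equation}\label{S3}
h=e^f,\qquad \Ric+\n^2f=2h^2g,\qquad \Delta f-|\n f|^2+4h^2=4,
\end{equation}
and $\Theta=\max h^2$. In harmonic coordinates this is an analytic elliptic system for $(g,f)$, so its solutions are real analytic.

\section{The Bismut curvature in dimension three: the equations}\label{SecEq}
In terms of the cross product, $\n^\pm_XY=\n_XY\pm hX\times Y$. We write $[Z]$ for the endomorphism $X\mapsto Z\times X$. For endomorphisms $B,B'$ we define $B\times B'$ by
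\[
(B\times B')(X\times Y)=BX\times B'Y+B'X\times BY,
\]
and we put $\cof B=\frac12B\times B$. Then
\begin{equation}\label{alg}
B\times I=\tr B-B^T,\qquad \sum_kBe_k\times B'(e_k\times Y)=-(B\times B')Y .
\end{equation}
We also use $\la Z,X\ra Y-\la Z,Y\ra X=(X\times Y)\times Z$.

Set
\[
S\coloneqq\n^2f-\tfrac12\Delta f,\qquad F\coloneqq S+h[\n f],\qquad A\coloneqq h^{-1}F,\qquad C\coloneqq\cof A .
\]
By \eqref{S3} we have $\frac12R-\Ric=S+h^2$, hence $R(X,Y)Z=Z\times(S+h^2)(X\times Y)$. Since
\[
R^\pm(X,Y)Z=R(X,Y)Z\pm\big((Xh)Y-(Yh)X\big)\times Z+h^2(X\times Y)\times Z,
\]
the curvatures of the Bismut connections are
\begin{equation}\label{curv}
R^+(X,Y)Z=Z\times F(X\times Y),\qquad R^-(X,Y)Z=Z\times F^T(X\times Y).
\end{equation}

We differentiate endomorphisms with the metric connection
\[
(D_XB)Y\coloneqq\n^+_X(BY)-B\n^-_XY=(\n_XB)Y+hX\times BY+hB(X\times Y).
\]
Let $\Delta B$ be its rough Laplacian, and put
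\[
\Delta_fB=\Delta B-D_{\n f}B,\qquad \dv_fB=\sum_k(D_{e_k}B)e_k-B\n f .
\]
Finally, let
\[
P\coloneqq h^{-1}\left(|\n f|^2+4+4h^2\right),\qquad v\coloneqq-A\n f .
\]
The conservation law gives
\begin{equation}\label{P}
\n P=-2v,\qquad \tr A=4h-\tfrac12P .
\end{equation}
The skew-symmetric part of $C$ is $h^{-1}S\times[\n f]=-[v]$, so that
\begin{equation}\label{vC}
|v|\leq|C| .
\end{equation}

\begin{lemma}\label{Cod}
The tensor $\la(D_XA)Y,Z\ra$ is totally symmetric, and $\sum_k(D_{e_k}A)e_k=v$.
\end{lemma}
\begin{proof}
Let $\xi=X\times Y$. Differentiating the conservation law yields
\[
\n\Delta f=2S\n f+(\Delta f-8h^2)\n f .
\]
Using \eqref{alg} and $\tr S=-\frac12\Delta f$, we get
\[
(\n_XS)Y-(\n_YS)X=R(X,Y)\n f+\tfrac12\n\Delta f\times\xi=-(S+3h^2)(\n f\times\xi).
\]
Therefore $(D_XA)Y-(D_YA)X$ is the sum of three terms:
\begin{itemize}
\item $-3h\n f\times\xi$, from the derivative of $h^{-1}S$;
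\item $(\n^2f\times I)\xi=(\frac12\Delta f-S)\xi$, from the derivative of $[\n f]$;
\item $h(\tr A-A^T+2A)\xi=(S-\frac12\Delta f)\xi+3h\n f\times\xi$, from the torsion.
\end{itemize}
They add up to zero, which is the symmetry in $X,Y$. Reversing the orientation exchanges $\n^+$ with $\n^-$ and $A$ with $A^T$, and gives the symmetry in $X,Z$. The trace can now be computed from \eqref{P}:
\[
\tr D_XA=X\tr A+2h\tr([X]A)=X\tr A-4hXf=\la v,X\ra .\qedhere
\]
\end{proof}

The second identity below has the form of Hamilton's equation for the curvature operator \cite{Ham}.

\begin{lemma}
We have
\begin{equation}\label{Sim}
\Delta_fA=2\n^+v-2hC,\qquad \Delta_fF=-2F^2-2\cof F .
\end{equation}
Consequently, for every field of endomorphisms $B$,
\begin{equation}\label{weak}
\int\la DA,DB\ra e^{-f}=2\int\la v,\dv_fB\ra e^{-f}+2\int\la C,B\ra,
\end{equation}
and in particular
\begin{equation}\label{Boch}
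\int|DA|^2e^{-f}=4\int|v|^2e^{-f}+6\int\det A .
\end{equation}
\end{lemma}
\begin{proof}
We commute derivatives using Lemma \ref{Cod}. The torsion term in the Ricci identity is a contraction of $H$ with a symmetric tensor, so it vanishes. By \eqref{curv} and \eqref{alg},
\[
\begin{split}
(\Delta A)Y&=\n^+_Yv+\sum_k\left(R^+(e_k,Y)Ae_k-AR^-(e_k,Y)e_k\right)\\
&=\n^+_Yv-2hCY-A\left(F+\tfrac12\Delta f\right)Y .
\end{split}
\]
Since $\n^-\n f=F+\frac12\Delta f$, differentiating $v=-A\n f$ gives
\[
\n^+v=-D_{\n f}A-A\left(F+\tfrac12\Delta f\right).
\]
These two formulas imply the first identity in \eqref{Sim}. They imply the second one too, because $\Delta_f(hA)=h(\Delta A+D_{\n f}A+(\Delta f)A)$. Integration by parts gives \eqref{weak}. For $B=A$ we use $\dv_fA=2v$ and $\la C,A\ra=3\det A$.
\end{proof}

\section{Solitons with continuous symmetries}\label{SecKill}

\begin{proposition}\label{Equiv}
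For a compact simply connected solution of \eqref{S3}, the following are equivalent:
\begin{enumerate}[a)]
\item it is standard;
\item $g$ has a non-zero Killing field;
\item $\n^+$ or $\n^-$ has a non-zero parallel vector field;
\item $C=0$.
\end{enumerate}
Moreover, every Killing field of $g$ preserves $f$.
\end{proposition}

\begin{proof}
Let $K$ be a Killing field. The Lie derivative of the soliton equation is $\n^2(Kf)=4h^2(Kf)g$. Hence $\Delta(Kf)=12h^2Kf$, which forces $Kf=0$. Clearly a) implies b).

\smallskip
\noindent b) $\Rightarrow$ c). The field $hK$ is divergence-free and $b_2(M)=0$, so $2hK=\curl Z$ for some $Z$. Adding a gradient to $Z$, we arrange that $\dv_fZ=0$. Let $U=K+Z$ and $W=K-Z$. As endomorphisms, $\n^+U=\n U-h[U]$ and $\n^-W=\n W+h[W]$. Thus
\begin{equation}\label{gauge}
\n^+U+(\n^-W)^T=\n K+(\n K)^T+[\curl Z-2hK],
\end{equation}
and the right-hand side vanishes. On the other hand,
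\[
\begin{split}
\tr(\n^+U\circ\n^-W)={}&\tr(\n U\circ\n W)+2h^2\la U,W\ra\\
&+h\big(\la\curl W,U\ra-\la\curl U,W\ra\big).
\end{split}
\]
Since $\dv_fW=0$ and $\Ric+\n^2f=2h^2g$, the first line on the right equals $\dv_f(\n_UW)$. Since $he^{-f}=1$ and $\curl$ is symmetric, the second line integrates to zero against $e^{-f}$ as well. Hence
\[
\int|\n^+U|^2e^{-f}=-\int\tr(\n^+U\circ\n^-W)e^{-f}=0 .
\]
So $\n^+U=0=\n^-W$, and $U+W=2K\neq0$.

\smallskip
\noindent c) $\Rightarrow$ d). By \eqref{curv}, a parallel field spans a line containing the image of $F$ or of $F^T$.

\smallskip
\noindent d) $\Rightarrow$ a). By \eqref{vC}, \eqref{P} and \eqref{Boch}, the function $P$ is constant and $DA=0$. If $A=0$, then $f$ is constant and $g$ is round. Otherwise
\[
AX=\sigma\la V^-,X\ra V^+,
\]
where $\sigma>0$ is a constant and $V^\pm$ are unit $\n^\pm$-parallel fields. These are Killing fields. They commute, because their bracket equals $\n^-_{V^+}V^--\n^+_{V^-}V^+$. The skew-symmetric part and the trace of $A$ give
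\[
\sigma V^-\times V^+=2\n f,\qquad \sigma\la V^+,V^-\ra=4h-\tfrac12P .
\]
Let $a=\max h>1$. Evaluating $P$ at a maximum point, we find $P=4(a+a^{-1})$, and then
\[
|\n f|^2=4(a-h)(h-a^{-1}),\qquad \sigma=2(a-a^{-1}).
\]
Define $t\in[0,\frac\pi2]$ by $h=a/\rho(t)$, and put
\[
K_1=\frac1{2a}(V^+-V^-),\qquad K_2=\frac a2(V^++V^-).
\]
Where $0<t<\frac\pi2$, the preceding formulas give $|\n t|=1$ and
\[
|K_1|^2=\frac{a-h}{a(a^2-1)}=\frac{\sin^2t}\rho,\qquad |K_2|^2=\frac{a^3(h-a^{-1})}{a^2-1}=\frac{a^2\cos^2t}\rho .
\]
The fields $\n t,K_1,K_2$ are orthogonal and commute. So $(g,f)$ agrees with $(g_a,f_a)$ in a chart, with $K_j=\partial_{\theta_j}$. Both manifolds are complete, simply connected and analytic. Hence the local isometry extends to a global one \cite[Ch.~VI, Sect.~6]{KN}.
\end{proof}

A proper connected subgroup of $\SO(3)$ fixes a vector, so cases i) and ii) of the Main Theorem follow. We also obtain a statement in dimension four.

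\begin{corollary}
Consider a compact four-dimensional soliton with $H\neq0$. Suppose that its universal cover has two linearly independent Killing fields, or that one of its restricted Bismut holonomy groups is not $\SO(3)$. Then the universal cover is the product of a standard soliton with $\R$.
\end{corollary}
\begin{proof}
By \cite[Thms.~1.1 and 2.4]{Str2}, the universal cover is a Riemannian product $N\times\R$, with $N$ a compact three-dimensional soliton from which $H$ and $f$ are pulled back. The holonomy groups are those of $N$, and the Killing fields are sums of Killing fields of the factors. Proposition \ref{Equiv} applies to $N$.
\end{proof}

\section{Local rigidity}\label{SecLoc}
We now prove Proposition \ref{IntroLoc}. For $a>1$ the linearized equations can have solutions which are not tangent to the family. We show that they all retain one circle symmetry, so that Proposition \ref{Equiv} applies. The round sphere needs a different argument.

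We use Lee's computation of the linearization \cite{L1,L2}. Encode a variation $(\dot g,\dot H=d\dot b)$ of a compact soliton by the endomorphism $\gamma$ with
\[
\la X,\gamma Y\ra=(\dot g+\dot b)(X,Y).
\]
For arbitrary vector fields $K$ and $Z$, the endomorphism \eqref{gauge} corresponds to $(\dot g,\dot H)=\mathcal L_K(g,H)$. Every $\gamma$ is the sum of such a term and of a smooth $\gamma_0$ which is orthogonal in $L^2(e^{-f})$ to all such terms. If the variation solves the linearizations of \eqref{GRS} and \eqref{CL0}, then
\begin{equation}\label{Lee}
(\Delta_f\gamma_0)Y+2\sum_kR^+(Y,e_k)\gamma_0e_k=0 .
\end{equation}
By \eqref{curv} and \eqref{alg}, in dimension three this reads $\Delta_f\gamma_0+2F\times\gamma_0=0$.

\begin{lemma}\label{Lin}
Let $a>1$, and let $(\dot g,\dot f)$ solve the linearization of \eqref{S3} at $(g_a,f_a)$. If its average under the rotations in $\theta_1$ is zero, then $(\dot g,\dot f)=\mathcal L_K(g_a,f_a)$ for some vector field $K$.
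\end{lemma}

\begin{proof}
The variation of $H=2e^f\vol$ has zero average too. So it has zero integral, and equals $d\dot b$ with $\dot b$ of zero average. Then $\gamma_0$ has zero average, and it suffices to show that $\gamma_0=0$.

Orient $S^3$ by $(\partial_t,\partial_{\theta_1},\partial_{\theta_2})$. As in Section \ref{SecKill},
\[
V^\pm=a^{-1}\partial_{\theta_2}\pm a\,\partial_{\theta_1},\qquad FX=\sigma h\la V^-,X\ra V^+,\qquad \sigma h=2(a^2-1)/\rho .
\]
Let $L^\pm$ be the orthogonal complement of $V^\pm$, with the complex structure $J^\pm=[V^\pm]$. We have $F\times\gamma=-\sigma hJ^+\gamma J^-$. The bundle of endomorphisms splits into three $D$-parallel subbundles: the complex linear maps $L^-\to L^+$, the antilinear ones, and the orthogonal complement of both. On them $F\times{}$ acts by $\sigma h$, $-\sigma h$ and $0$, respectively.

Integrating \eqref{Lee} by parts, we see that the second component of $\gamma_0$ vanishes and that the third is parallel. The bundles $L^\pm$ are not flat, so the third component is a constant multiple of $A$. It has zero average, hence it vanishes.

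It remains to treat the complex line bundle $\mathrm{Hom}_{\mathbb C}(L^-,L^+)$. Over $0<t<\frac\pi2$ it has the unit section $e$ defined by $e(\partial_t)=\partial_t$. We have $De=i\alpha\otimes e$, where
\[
\begin{split}
\alpha(X)&=\la\n^+_X\partial_t,J^+\partial_t\ra-\la\n^-_X\partial_t,J^-\partial_t\ra\\
&=\la\n_X\partial_t,(V^+-V^-)\times\partial_t\ra+h\la X,V^++V^-\ra .
\end{split}
\]
Writing $\phi_j=|\partial_{\theta_j}|$, we get
\[
\alpha=\left(-2a\phi_1\phi_2'+\frac{2h}a\phi_2^2\right)d\theta_2=\frac{2a^2}\rho\,d\theta_2 .
\]
Suppose that $\psi(t)e^{i(q\theta_1-p\theta_2)}e$ is a non-zero Fourier component of $\gamma_0$. Then $\psi$ is bounded and $q\neq0$. The measure $e^{-f_a}\vol$ is the round one, so \eqref{Lee} becomes
\[
\psi''+2\cot(2t)\psi'=\left(\frac{q^2\rho}{\sin^2t}+\frac{\rho\,(p-2a^2/\rho)^2}{a^2\cos^2t}-\frac{4(a^2-1)}\rho\right)\psi .
\]
The expression in brackets simplifies to
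\[
\frac{q^2}{\sin^2t}+\frac{(p-2)^2}{\cos^2t}-\mu,\qquad \mu\coloneqq p^2(1-a^{-2})-q^2(a^2-1).
\]
Thus $\psi(t)e^{i(q\theta_1+(p-2)\theta_2)}$ is a bounded eigenfunction of the round Laplacian away from two circles, with eigenvalue $\mu$. It extends to a spherical harmonic. Hence $\mu=l(l+2)$ for an integer $l\geq|q|+|p-2|\geq1$.

Now $\mu>0$ forces $|p|>|q|$, and $|q|\geq1$ gives $l\geq|p|+|q|-2\geq|p|-|q|$. But
\[
\mu=p^2+q^2-\left(a^{-2}p^2+a^2q^2\right)\leq(|p|-|q|)^2\leq l^2,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{IntroLoc}]
After rescaling, we have solutions $(g_i,f_i)$ of \eqref{S3} converging to $(g_a,f_a)$. Suppose that, along a subsequence, none of them is standard. Below, $c$ denotes constants independent of $i$.

\smallskip
\noindent{\em The case $a>1$.} By the slice theorem \cite{E}, we may apply diffeomorphisms tending to the identity so that $\delta_{g_a}(g_i-g_a)=0$. The pair
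\[
(\dot g_i,\dot f_i)\coloneqq\mathcal L_{\partial_{\theta_1}}(g_i,f_i)
\]
solves the linearization of \eqref{S3} at $(g_i,f_i)$. It satisfies $\delta_{g_a}\dot g_i=0$ and has zero average in $\theta_1$. By Proposition \ref{Equiv} it is not zero, so we can normalize it in $L^2$.

At $(g_a,f_a)$, the linearized system together with $\n\delta_{g_a}\dot g=0$ has injective symbol. Indeed, the conservation law contributes $|\xi|^2\dot f$. When $\dot f=0$ and $\dot g(\xi,\cdot)=0$, the soliton equation contributes a multiple of $|\xi|^2\dot g+(\tr\dot g)\,\xi\otimes\xi$.

The normalized pairs are therefore bounded in $W^{2,2}$, and they subconverge to a non-zero smooth solution $(\dot g,\dot f)$ at $(g_a,f_a)$ with zero average. By Lemma \ref{Lin}, it equals $\mathcal L_K(g_a,f_a)$. Since $\delta_{g_a}\dot g=0$, the field $K$ is Killing. Then $\dot g=0$ and $\dot f=Kf_a=0$, a contradiction.

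\smallskip
\noindent{\em The case $a=1$.} We drop the index $i$, and write $\|\cdot\|$ for the $L^2$ norm. Let $\epsilon=\max|A|$. Then $0<\epsilon\to0$ and $|\n f|\leq\epsilon$.

By \eqref{Sim} we have $|\Delta_f(F/\epsilon)|\leq c\epsilon$. So $F/\epsilon$ subconverges in $C^1$ to a harmonic, hence parallel, section of norm one. We may thus assume $|A|\geq\epsilon/2$ everywhere. If $\sigma_1\geq\sigma_2\geq\sigma_3$ are the singular values of $A$, then
\[
|\det A|\leq\sigma_1\sigma_2^2\leq|C|^2/\sigma_1\leq c|C|^2/\epsilon .
\]
Together with \eqref{Boch} and \eqref{vC}, this gives
\begin{equation}\label{DA}
\|DA\|\leq c\,\epsilon^{-1/2}\|C\| .
\end{equation}

The curvatures of $\n^\pm$ are bounded by $c\epsilon$. In the radial gauges on two round balls of radius $2\pi/3$ about antipodal points, the connection forms are bounded by $c\epsilon$. The transition function is then within $c\epsilon$ of a constant in $C^1$, so the gauges can be glued. We obtain a global orthonormal frame $B_1,\dots,B_9$ of the endomorphism bundle with $|DB_k|\leq c\epsilon$.

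Let $C_k=\la C,B_k\ra$. From \eqref{weak}, and from $|DC|\leq c\epsilon|DA|$, we get
\[
\Big|\int C_k\Big|+\|\n C_k\|\leq c\epsilon\left(\|DA\|+\|C\|\right).
\]
The Poincar\'e inequality and \eqref{DA} now yield $\|C\|\leq c\,\epsilon^{1/2}\|C\|$. Hence $C=0$ for large $i$, and the soliton is standard by Proposition \ref{Equiv}. This is again a contradiction.
\end{proof}

\section{Compactness}\label{SecComp}
The conservation law turns an upper bound for the torsion into a lower bound for it, and then into a curvature bound.

\begin{lemma}\label{Est}
A compact solution of \eqref{S3} with $\Theta\leq\Theta_0$ satisfies
\[
|f|+|\n f|+|\n^2f|+|\mathrm{Rm}|\leq c,
\]
where $c$ depends only on $\Theta_0$.
\end{lemma}
\begin{proof}
Let $w=|\n f|^2$. The Bochner formula and \eqref{S3} give
\begin{equation}\label{w}
\Delta_fw=2|\n^2f|^2-12h^2w .
\end{equation}
Since $3|\n^2f|^2\geq(\Delta f)^2$, at a maximum point of $w-f$ we have
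\[
0\geq\tfrac23(4+w-4h^2)^2-12h^2w-4+4h^2 .
\]
This bounds $w$ at that point in terms of $\Theta_0$. It also forces $h>\frac12$ there, because for $h\leq\frac12$ the right-hand side is at least $2+w+\frac23w^2$. So $w-f\leq c$ everywhere. As $f\leq\frac12\log\Theta_0$, both $w$ and $|f|$ are bounded.

Next, $|F|^2=|\n^2f|^2-\frac14(\Delta f)^2+2h^2w$, and $\Delta f$ is bounded by \eqref{S3}. By \eqref{Sim} we have $\Delta_f|F|\geq-4|F|^2$ where $F\neq0$. With \eqref{w} we get
\[
\Delta_f(|F|+3w)\geq2|F|^2-c .
\]
The maximum principle bounds $|F|$. This bounds $\n^2f$ and the curvature.
\end{proof}

\begin{proof}[Proof of Proposition \ref{IntroComp}]
We need a lower volume bound. By \cite{PT}, a compact simply connected manifold with finite $\pi_2$, sectional curvature at most $1$ and $\Ric\geq\delta>0$ has injectivity radius bounded below in terms of $\delta$ and the dimension.

For $k\geq3$, consider the $2$-connected manifold $M\times S^k$ with the metric $g+e^{-2f/k}g_{S^k}$. Its Ricci tensor is
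\[
2h^2g-\tfrac1k\,df\otimes df\qquad\text{and}\qquad(k-1)e^{2f/k}+\tfrac1k\Delta_ff
\]
on the two factors, respectively. By Lemma \ref{Est}, we can fix $k=k(\Theta_0)$ so that it has a uniform positive lower bound. The sectional curvature is uniformly bounded too. So the volume of $M\times S^k$, and with it that of $M$, is bounded below.

The diameter of $M$ is bounded by Proposition \ref{Myers}. Cheeger--Gromov compactness and elliptic regularity for \eqref{S3} in harmonic coordinates now give a smoothly convergent subsequence.
\end{proof}

\begin{proof}[End of the proof of the Main Theorem]
Being standard is a closed condition by Proposition \ref{Equiv}~d), and an open one by Proposition \ref{IntroLoc}. This proves iii).

If iv) fails, there are simply connected non-standard solitons with $\lambda=4$ and $\Theta\to1$. They subconverge to a soliton with $\Theta=1$. Its potential is constant, so it is the round sphere. This contradicts Proposition \ref{IntroLoc}.

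If v) fails, there are simply connected non-standard solitons $g_i$ with $\lambda=4$, $\Theta\leq\Theta_0$ and $|\mathrm{Iso}(g_i)|\to\infty$. They subconverge to a soliton $g$. By \cite{E}, the group $\mathrm{Iso}(g_i)$ is conjugate to a subgroup of $\mathrm{Iso}(g)$ for large $i$. So the compact Lie group $\mathrm{Iso}(g)$ is infinite, and $g$ is standard by i). This contradicts Proposition \ref{IntroLoc} once more.
\end{proof}

\section{Existence of compact solitons in higher dimensions}\label{SecHigh}
We finally prove Theorem \ref{IntroHigh}. As in \cite{PR}, the parameter is the ratio between the constant in the conservation law and the torsion at the origin. When this ratio is large, the torsion is a small perturbation. We move from that regime to the round sphere and count critical points of $f$, in the manner of B\"ohm \cite{B}.

Fix $\lambda=m^2$, let $\omega\in[0,1]$, and look for $g=dt^2+\phi(t)^2g_{S^m}$ and $f=f(t)$ with $f(0)=0$. Put
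\[
L=\phi'/\phi,\qquad \xi=mL-f',\qquad \Lambda=m\omega e^{2f}.
\]
The tangential part of \eqref{S} and the conservation law are
\begin{equation}\label{ODE}
L'+\xi L=(m-1)\phi^{-2}-\Lambda,\qquad f''+\xi f'=m^2\left(1-\omega e^{2f}\right).
\end{equation}
The radial part of \eqref{S} is
\begin{equation}\label{rad}
\xi'=-mL^2-\Lambda .
\end{equation}

\begin{lemma}\label{Shoot}
For each $\omega\in[0,1]$ there is a solution of \eqref{ODE} and \eqref{rad} which is smooth at the origin and exists beyond the first zero $T(\omega)<\infty$ of $\xi$. Both the solution and $T(\omega)$ depend smoothly on $\omega$. For $\omega=0$ we have $f'>0$ on $(0,T(0)]$.
\end{lemma}

\begin{proof}
Regard $x=\phi'$, $y=\phi f'$ and $f$ as functions of $r=\phi^2$. Then \eqref{ODE} becomes
\[
2xr\frac d{dr}\begin{pmatrix}x\\y\\f\end{pmatrix}=
\begin{pmatrix}(m-1)(1-x^2)+xy-m\omega e^{2f}r\\(1-m)xy+y^2+m^2(1-\omega e^{2f})r\\y\end{pmatrix}.
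\]
After division by $2x$, the right-hand side vanishes at $r=0$, $(x,y,f)=(1,0,0)$. Its linearization in $(x,y,f)$ there has eigenvalues $1-m$, $\frac12(1-m)$ and $0$, none of which is a positive integer. The classical Briot--Bouquet theorem gives a unique analytic solution through this point, analytic also in $\omega$. Solving $\phi'=x(\phi^2)$ with $\phi(0)=0$, we obtain an odd function $\phi$ with $\phi'(0)=1$ and an even function $f$. So $g$ and $f$ are smooth at the origin.

Let
\[
Q\coloneqq mL^2+m(m-1)\phi^{-2}+\Lambda-\xi^2-m^2 .
\]
From \eqref{ODE} we find $\xi'=Q-mL^2-\Lambda$ and $Q'=-2\xi Q$. Thus $Q\phi^{2m}e^{-2f}$ is constant. Since $Q=O(t^{-2})$ at the origin, $Q$ vanishes identically, and \eqref{rad} holds.

The function $\xi$ is non-increasing. While $\xi\geq0$, the identity $Q=0$ bounds $L$, $\phi^{-1}$ and $f'$ away from the origin, so the solution continues. If $\xi$ never vanished, we would obtain a complete non-compact solution of \eqref{S} with $\lambda>0$, contrary to Proposition \ref{Myers}. So $T(\omega)<\infty$.

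For $\omega=0$ we have $(\phi^me^{-f}f')'=m^2\phi^me^{-f}$. Hence $f'>0$, and $mL=f'>0$ at $T(0)$. By \eqref{rad}, $\xi'(T(\omega))<0$ for all $\omega\in[0,1]$. The implicit function theorem concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{IntroHigh}]
For $\omega<1$, let $\nu(\omega)$ be the number of zeros of $f'$ in $(0,T(\omega))$. We have $f''(0)=m^2(1-\omega)/n>0$. Every other zero of $f'$ is simple as well. Indeed, at a double zero $\omega e^{2f}=1$, and uniqueness in the second equation of \eqref{ODE} would make $f$ constant.

Consequently, $\nu$ is constant near any $\omega_*$ at which $f'(T(\omega_*))\neq0$. Near any other $\omega_*<1$, it takes only the values $\nu(\omega_*)$ and $\nu(\omega_*)+1$. By Lemma \ref{Shoot}, $\nu=0$ near $\omega=0$.

For $\omega=1$ the solution is $\phi=\sin t$, $f=0$, with $T(1)=\frac\pi2$. The function $G=1+2\partial_\omega f|_{\omega=1}$ satisfies
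\[
G''+m\cot(t)\,G'+2m^2G=0,\qquad G(0)=1,\quad G'(0)=0 .
\]
The eigenvalues of $S^n$ are $k(k+m)$, so $G$ is the zonal harmonic of degree $m$. It is a Gegenbauer polynomial in $\cos t$, whose derivative has $m-1$ simple zeros placed symmetrically in $(-1,1)$. Hence $G'$ has $\lfloor(m-1)/2\rfloor=\lfloor n/2\rfloor-1$ simple zeros in $(0,\frac\pi2)$. Since $2f'/(\omega-1)\to G'$, we get $\nu(\omega)\geq\lfloor n/2\rfloor-1$ for $\omega$ close to $1$.

For $1\leq j\leq\lfloor n/2\rfloor-1$, set
\[
\omega_j\coloneqq\inf\{\omega:\nu(\omega)\geq j\}\in(0,1).
\]
The local behavior of $\nu$ shows that $\nu(\omega_j)=j-1$, and that $f'$ vanishes at $T=T(\omega_j)$. As $\xi(T)=0$, we also have $\phi'(T)=0$. The equations are invariant under $t\mapsto2T-t$, so reflection produces a smooth solution on $S^n$ which is invariant under $\mathrm O(n)\times\mathbb Z_2$.

Replacing $f$ by $f+\frac12\log\omega_j$ gives a solution of \eqref{top}. The critical set of its potential consists of the two poles and of $2j-1$ hyperspheres. So the potential is not constant, and different values of $j$ give non-homothetic solutions.
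\end{proof}

\end{document}
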